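\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks[4]

\begin{document}
\title{\textbf{Non-topological solutions with prescribed flux for the self-dual Maxwell-Chern-Simons system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the relativistic self-dual Maxwell-Chern-Simons system in $\R^2$. For all coupling constants, all configurations of $N$ vortex points and all
$$\beta>N+2,$$
we find a non-topological solution with
$$u(x)=-2\beta\ln|x|+O(1),\quad\text{as }|x|\to+\infty.$$
No value of $\beta$ is excluded, and the bound is necessary when the vortex points coincide. We also prove that the solution without vortices is unique and non-degenerate up to translations, and we study the Chern-Simons limit at fixed flux. The proof develops the method of collapsing vortices, bubbling analysis and degree theory of Choe-Kim-Lin \cite{CKL} and Huang-Lin \cite{HL}.
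\par{\bf 2020 Mathematics Subject Classification. 35J47, 35J61, 35B44, 47H11}
\end{abstract}

\section{Introduction}

This paper is concerned with the elliptic system
\begin{equation}\label{MCS}
\begin{cases}
\e\Delta u=e^u-n+\displaystyle 4\pi\e\sum_{j=1}^N\delta_{p_j},\\
\e^2\Delta n=(1+\e e^u)n-(1+\e)e^u,
\end{cases}\text{ in }\R^2,
\end{equation}
where $\e>0$ and the vortex points $p_j$ need not be distinct. It comes from the Maxwell-Chern-Simons model of Lee-Lee-Min \cite{LLM}, which contains the Abelian Higgs model and the Chern-Simons-Higgs model as limiting cases. The Lagrangian density on $\R^{2,1}$ is
\begin{align*}
\mathcal L={}&-\frac1{4\mathsf q^2}F_{rs}F^{rs}-\frac{\kappa}{4\mathsf q^2}\epsilon^{rst}A_rF_{st}+D_r\phi\overline{D^r\phi}+\frac1{2\mathsf q^2}\partial_r\mathsf n\,\partial^r\mathsf n\\
&-|\phi|^2\Big(\mathsf n-\frac{\mathsf q^2}{\kappa}\Big)^2-\frac{\mathsf q^2}2\Big(|\phi|^2-\frac{\kappa}{\mathsf q^2}\mathsf n\Big)^2 .
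\end{align*}
Here $\phi$ is the Higgs field, $A$ the gauge field, $\mathsf n$ a neutral scalar field, $\mathsf q$ the electric charge and $\kappa$ the Chern-Simons mass. Put $u=\ln|\phi|^2$, $n=\kappa\mathsf n/\mathsf q^2$ and $\e=2\mathsf q^2/\kappa^2$. After a dilation, the self-dual equations become \eqref{MCS}, with the $p_j$ the zeros of $\phi$; see \cite{AKL,CK,RT}.

A solution is topological if $(u,n)\to(0,1)$ at infinity, and non-topological if $(u,n)\to(-\infty,0)$. Topological solutions were found for every configuration by Chae-Kim \cite{CK}, and periodic solutions are studied in \cite{AKL,RT}. The magnetic flux of a non-topological solution is not quantized. Its absolute value is $2\pi(\beta+N)$ when
\begin{equation}\label{BC}
u(x)=-2\beta\ln|x|+O(1),\quad n(x)\to0\quad\text{as }|x|\to\infty,\qquad\beta>1.
\end{equation}
The basic problem is to decide which fluxes occur. Chae-Imanuvilov \cite{CI} constructed non-topological multivortex solutions by perturbing the Liouville equation. These have small amplitude and an unspecified $\beta$ close to $N+2$. Han-Jang \cite{HJ} obtained radial solutions for $N=0$ and studied their Chern-Simons limit. As far as we know, the problem with prescribed vortex points and prescribed flux has remained open.

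For $\e=0$, system \eqref{MCS} formally turns into $n=e^u$ and
\begin{equation}\label{CS}
\Delta u+e^u(1-e^u)=4\pi\sum_{j=1}^N\delta_{p_j}.
\end{equation}
Radial solutions of \eqref{CS} are classified in \cite{CFL,CHMY}. For general configurations the following is known. We write
$$\beta_k=\frac{N(k+1)}{k-1},\qquad\Sigma_N=\{\beta_k\,|\,k=2,\cdots,N\}.$$

\noindent{\bf Theorem A.} \cite{CKL} {\it If $\beta>N+2$ and $\beta\notin\Sigma_N$, then for any $p_1,\cdots,p_N$ equation \eqref{CS} has a solution with $u=-2\beta\ln|x|+O(1)$ near $\infty$.}

\smallskip
Huang-Lin \cite{HL} carried this over to a skew-symmetric system with two Higgs fields, again outside an exceptional set. Their idea is to move all vortex points to the origin and then shrink the vortex strength to zero. Pohozaev identities show that along this deformation compactness can be lost only through bubbles of equal mass, and this forces the flux into the exceptional set. Outside that set, the Leray-Schauder degree can be read off from the solution without vortices.

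System \eqref{MCS} has a similar indefinite structure. With $w=u+\e n$, it is, away from the vortex points, the Euler-Lagrange system of
$$\int\Big(\frac12|\nabla w|^2-\frac{\e^2}2|\nabla n|^2-e^{w-\e n}(1-n)-\frac12n^2\Big)dx.$$
We use the deformation of \cite{HL} to solve \eqref{MCS}, \eqref{BC}. We begin with the collapsed configuration.

\begin{theorem}\label{thmradial}
Let $\e>0$ and $p_1=\cdots=p_N=0$.
\begin{itemize}
\item[(i)] Problem \eqref{MCS}, \eqref{BC} is solvable if and only if $\beta>N+2$, and then it has a radial solution.
\item[(ii)] If $N=0$ and $\beta>2$, the solution is unique up to translations. It is non-degenerate modulo translations and has Morse index one, in the sense of Lemma \ref{lemnondeg}.
\end{itemize}
\end{theorem}

The main result is the following.

\begin{theorem}\label{thmmain}
Let $\e>0$ and $p_1,\cdots,p_N\in\R^2$ be arbitrary. Then \eqref{MCS}, \eqref{BC} has a solution for every $\beta>N+2$.
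\end{theorem}

Thus $(N+2,\infty)$ is exactly the set of exponents that occur for all configurations. We make no claim about smaller exponents for particular configurations. In contrast with Theorem A, the values in $\Sigma_N$ are included; see \cite{KLL} for a discussion of these values for \eqref{CS}. Our estimates are uniform as $\e\to0$, so they also give the Chern-Simons limit.

\begin{theorem}\label{thmlimit}
Fix $N\ge1$, $p_1,\cdots,p_N$ and $\beta>N+2$ with $\beta\notin\Sigma_N$. Let $(u_m,n_m)$ solve \eqref{MCS}, \eqref{BC} with $\e=\e_m\to0$. Then along a subsequence $u_m-u\to0$ and $n_m-e^u\to0$ uniformly in $\R^2$, where $u$ solves \eqref{CS} and has the same exponent $\beta$.
\end{theorem}

Two points require new arguments. The first is the non-degeneracy in Theorem \ref{thmradial}. The linearized system factors into two second order operators. Hence it has oscillation properties of Gantmacher-Krein type \cite{GK}, which we combine with three exact identities. See Frank-Lenzmann \cite{FL} for a related use of oscillation theory.

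The second point is the set $\Sigma_N$. As $\beta\to\beta_k$, solutions may split into $k$ bubbles which escape along a regular polygon. We count these solutions by a finite dimensional reduction, in the spirit of Chen-Lin \cite{CL} and Lin-Yan \cite{LY}, but we need no sharp expansion. The size and the angle of the polygon range over a punctured disc, and the reduced energy has a limit at the puncture. By Bendixson's formula its gradient has index at most one there. This prevents the escaping solutions from carrying the whole degree.

Section 2 contains the basic identities and the analysis of solutions without vortices. In Section 3 we prove an alternative of Brezis-Merle type, and in Section 4 the a priori estimates. Section 5 computes the degree and proves all results except the case $\beta\in\Sigma_N$ of Theorem \ref{thmmain}, which is the subject of Section 6.

\section{Basic identities and radially symmetric solutions}

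We identify $\R^2$ with $\C$ and write $\jb x=(1+|x|^2)^{1/2}$. When all $p_j=0$ we allow any real $N\ge0$, and a sum over the vortex points then means multiplication by $N$. Set
\begin{gather*}
h=2\sum_{j=1}^N\ln|x-p_j|,\quad\gamma=\beta+N,\quad w=u+\e n,\quad v=w-h,\\
\sigma=e^u(1-n),\quad d\mu=\frac{\sigma\,dx}{4\pi},\quad V=e^u+\e\sigma.
\end{gather*}
Solutions are understood to satisfy $u-h,n\in C^2$, and \eqref{MCS} is equivalent to
\begin{equation}\label{sys}
-\Delta v=\sigma,\qquad(1-\e^2\Delta)n=V.
\end{equation}
The kernel $\mathcal K_\e=\e^{-2}\mathcal K_1(\cdot/\e)$ of $(1-\e^2\Delta)^{-1}$ is an exponentially decaying probability density.

\begin{lemma}\label{lembasic}
Let $(u,n)$ solve \eqref{MCS}, \eqref{BC}. Then $u<0$, $0<n<1$, $n=\mathcal K_\e*V$, $\mu(\R^2)=\gamma$ and
\begin{equation}\label{green}
v(x)-v(x')=2\int\ln\frac{|x'-y|}{|x-y|}\,d\mu(y).
\end{equation}
Moreover $|\nabla v(x)|\le2\int|x-y|^{-1}d\mu(y)\le1+2\gamma$, and for every Borel set $D$
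\begin{equation}\label{pot}
\int_D\ln\frac{|x'-y|}{|x-y|}\,d\mu(y)\le\mu(D)\ln(1+|x-x'|)+1.
\end{equation}
\end{lemma}
\begin{proof}
The maximum principle gives $n>0$. Let $a=\max e^u$. Evaluating the two equations at maximum points of $u$ and $n$, we get
$$a\le\max n\le\frac{(1+\e)a}{1+\e a}.$$
So $a\le1$ and $n\le1$. Since $(-\e^2\Delta+1+\e e^u)(1-n)=1-e^u\ge0$, the strong maximum principle gives $n<1$, and hence $u<0$.

As $n$ is bounded, $n=\mathcal K_\e*V$. In particular $n+|\nabla n|=O(|x|^{-2\beta})$. The function $v+2\int\ln|x-y|d\mu(y)$ is harmonic and grows at most logarithmically, so it is constant. This gives \eqref{green} and $\mu(\R^2)=\gamma$. The last two estimates follow from $0\le\sigma\le1$.
\end{proof}

We write Pohozaev's identity in a symmetrized form, a device familiar from the Keller-Segel system \cite{SS}. Here $\partial,\bar\partial$ are the complex derivatives.

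\begin{lemma}\label{lemPI}
For every smooth Lipschitz function $\xi:\C\to\C$,
\begin{equation}\label{PI}
\begin{split}
&\iint\frac{\xi(x)-\xi(y)}{x-y}\,d\mu\,d\mu-2\sum_{j=1}^N\int\frac{\xi\,d\mu}{x-p_j}\\
&\qquad=2\int\partial\xi\,d\mu+\frac1{4\pi}\int n^2\partial\xi\,dx-\frac{\e^2}\pi\int(\partial n)^2\bar\partial\xi\,dx.
\end{split}
\end{equation}
In particular
\begin{equation}\label{PI2}
\frac1{4\pi}\int n^2dx=\gamma(\beta-N-2)-2\sum_{j=1}^N\int\frac{p_j\,d\mu}{x-p_j},
\end{equation}
and, with $C$ depending only on upper bounds for $\e,\beta,N,|p_j|$,
\begin{equation}\label{L1}
\int(e^w+n)\,dx\le C.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{sys},
$$\partial\Big(\sigma+\frac{n^2}2\Big)=\sigma\,\partial w+2\e^2\bar\partial\big((\partial n)^2\big),\qquad\partial w=\sum_j\frac1{x-p_j}-\int\frac{d\mu(y)}{x-y}.$$
Multiply the first identity by $\xi$, integrate, and symmetrize the double integral. The boundary terms vanish because $\beta>1$. This gives \eqref{PI}, and $\xi=x$ gives \eqref{PI2}. So $\int n^2\le C$. Finally, $e^u=\sigma+e^un\le\sigma+\frac12e^u+\frac12n^2$ and $\int n=\int V\le(1+\e)\int e^u$.
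\end{proof}

Next we eliminate $n$, as in \cite{CK,RT}. Let $\HH$ be the Hilbert space of $\phi\in H^2_{loc}(\R^2)$ with
$$\|\phi\|^2=\int(\e^2|\Delta\phi|^2+|\nabla\phi|^2)dx+\int_{B_1}\phi^2dx<\infty.$$
Logarithmic cut-off functions show that $C_c^\infty$ is dense in $\HH$. The averages of $\phi$ on $B_1(x)$ and $B_1(0)$ differ by at most $C\|\nabla\phi\|_2\sqrt{\ln(2+|x|)}$. Hence, by local elliptic estimates,
\begin{equation}\label{embed}
|\phi(x)|\le C\|\phi\|\sqrt{\ln(2+|x|)}.
\end{equation}
Let $\beta>2$, $u_0=h-\gamma\ln(1+|x|^2)$ and $g=4\gamma\jb x^{-4}$. For $u=u_0+\varphi$ with $\varphi\in\HH$, define
$$n[u]=e^u-\e\Delta(u-h),\qquad I(u)=\int\Big(\frac12|\nabla\varphi|^2+g\varphi-e^u+\frac12n[u]^2\Big)dx.$$
By \eqref{embed}, $e^u\le C\jb x^{-4}$ for bounded $\|\varphi\|$, and $I$ is smooth. Its Hessian is
\begin{equation}\label{hess}
I''(u)(\phi,\phi)=\int\Big(|\nabla\phi|^2+(e^u\phi-\e\Delta\phi)^2-e^u(1-n[u])\phi^2\Big)dx.
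\end{equation}

\begin{lemma}\label{lemI}
The function $u$ is a critical point of $I$ if and only if $(u,n[u])$ solves \eqref{MCS}, \eqref{BC}, and every solution arises in this way. For fixed $\e$, the map $\varphi\mapsto\nabla I(u_0+\varphi)-\varphi$ is continuous and compact, jointly with the parameters $\beta,N,p_j$.
\end{lemma}
\begin{proof}
At a critical point, $n=n[u]\in L^2$ satisfies $(1-\e^2\Delta)n=V\in L^2$. So $n\in H^2$, and then $n=O(\jb x^{-4})$. Thus $\Delta\varphi=O(\jb x^{-4})$. Since $\nabla\varphi\in L^2$, we get $\int\Delta\varphi=0$, and $\varphi$ is bounded. The converse follows from Lemma \ref{lembasic}. Next,
$$I'(u)\phi-(\varphi,\phi)_\HH=\int\Big((g-e^u+n[u]e^u)\phi-\e(e^u+\e g)\Delta\phi\Big)-\int_{B_1}\varphi\phi.$$
Suppose that the parameters converge and that $\varphi,\phi$ converge weakly. Then $e^u$ and $e^u\phi$ converge in $L^1\cap L^2$ by dominated convergence, and $n[u]$ converges weakly in $L^2$. So the right side converges, which proves the second assertion.
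\end{proof}

In the rest of this section $N=0$. Then $\beta>2$ by \eqref{PI2}.

\begin{lemma}\label{lemsym}
If $N=0$, then $u$ and $n$ are radially symmetric about some point and strictly decreasing.
\end{lemma}
\begin{proof}
We move planes. On $H_\lambda=\{t:=x_1-\lambda>0\}$ put $X=u-u^\lambda$ and $Y=n-n^\lambda$, where $u^\lambda,n^\lambda$ are the reflections in $\partial H_\lambda$. By \eqref{green}, $X\to0$ at infinity. With $c=(e^u-e^{u^\lambda})/X>0$,
$$-\e\Delta X+cX=Y,\qquad-\e^2\Delta Y+(1+\e e^{u^\lambda})Y=(1+\e-\e n)cX,$$
and $c\le e^u$ where $X>0$. Test the first equation with $X^+$. Hardy's inequality $\|X^+/t\|_2\le2\|\nabla X^+\|_2$ gives $\|\nabla X^+\|_2\le C\|tY^+\|_2$. Test the second equation with $Y^+$ and with $t^2Y^+$, and use $\nabla Y\cdot\nabla(t^2Y^+)=|\nabla(tY^+)|^2-(Y^+)^2$. This gives $\|tY^+\|_2\le C\|(1+t)e^uX^+\|_2$. Hence
$$\|\nabla X^+\|_2\le C_\e\sup_{\{X>0\}}\big(t(1+t)e^u\big)\,\|\nabla X^+\|_2.$$
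So $X\le0$ and $Y\le0$ whenever the supremum is small, in particular for large $\lambda$.

Let $\lambda_0$ be the least number such that $X\le0$ for all $\lambda\ge\lambda_0$. It is finite since $u\to-\infty$. If $X\not\equiv0$ at $\lambda_0$, then $X<0$ in $H_{\lambda_0}$. For $\lambda$ near $\lambda_0$, the set $\{X>0\}$ then contains only points with $t$ small or $|x|$ large. So the supremum is small, which contradicts the choice of $\lambda_0$. Hence $X\equiv Y\equiv0$ at $\lambda_0$. For $\lambda>\lambda_0$ we have $X\not\equiv0$, since $u$ is not periodic, and so $X,Y<0$. This applies to every direction, and all axes of symmetry pass through the maximum point of $u$.
\end{proof}

The existence part of the next lemma is related to \cite{HJ}. We include a short proof.

\begin{lemma}\label{lemshoot}
Let $N=0$. For each $a<0$ there is exactly one radial solution of \eqref{MCS} which has $u(0)=a$ and satisfies \eqref{BC} for some $\beta$.
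\end{lemma}
\begin{proof}
Solve the radial initial value problem with $u(0)=a$ and $n(0)\in[0,1]$. As long as $0\le n\le1$, the function $w$ decreases and the solution continues to exist. During this time $\Delta n<0$ where $n=0$. Where $n=1$ we have $u\le a$, and so $\Delta n>0$. Thus $n$ cannot touch $0$ or $1$ without leaving $[0,1]$. The values $n(0)$ for which $n$ first leaves through $0$, respectively $1$, form disjoint relatively open sets containing $0$, respectively $1$. So for some value, $0<n<1$ for all $r$.

For this solution $-rw'$ increases to a limit $2\beta=\frac1{2\pi}\int\sigma\in(0,\infty]$. Hence $u\to-\infty$ and $n=\mathcal K_\e*V\to0$. If $\beta\le1$, then $\sigma\ge cr^{-2}$ near infinity, which is absurd. So $\beta>1$ and $\sigma=O(r^{-2-\delta})$ for some $\delta>0$. Therefore $\beta<\infty$ and \eqref{BC} holds.

Suppose that two such solutions have $n_1(0)>n_2(0)$. Then $X=u_2-u_1$ and $Y=n_1-n_2$ satisfy $\e\Delta X=c_1X+Y$ and $\e^2\Delta Y=c_2X+c_3Y$ with positive $c_i$. Since $X(0)=0<Y(0)$, both increase for all $r$. This contradicts $Y\to0$.
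\end{proof}

\begin{lemma}\label{lemnondeg}
Let $N=0$ and let $(u,n)$ be a radial solution of \eqref{MCS}, \eqref{BC}. Then $I''(u)$ has Morse index one on $\HH$, with a radial negative direction. Its kernel is spanned by $\partial_{x_1}u$ and $\partial_{x_2}u$.
\end{lemma}
\begin{proof}
Put $A=-\e\Delta+e^u$. By \eqref{hess},
$$\e I''(u)(\phi,\phi)=\mathfrak a(\phi)-\int V\phi^2,\qquad\mathfrak a(\phi)=\int\big(\e(A\phi)^2+\e|\nabla\phi|^2+e^u\phi^2\big).$$
The form $\mathfrak a$ defines an equivalent norm on $\HH$, and $\HH$ embeds compactly in $L^2(Vdx)$. So we must find the eigenvalues $\lambda\le1$ of
\begin{equation}\label{eig}
A\phi=\nu,\qquad(1+\e A)\nu=\lambda V\phi.
\end{equation}
The numbers $1/\lambda$ are the eigenvalues of the compact, positive, self-adjoint operator $K=A^{-1}(1+\e A)^{-1}V$ on $L^2(Vdx)$. As in Lemma \ref{lemI}, $K$ preserves boundedness, and eigenfunctions satisfy $\phi=O(1)$, $\nabla\phi\in L^2$ and $\nu=O(\jb x^{-4})$. This justifies the integrations by parts below. Bounded subharmonic functions on $\R^2$ are constant. Hence $A$ and $1+\e A$ obey the maximum principle for bounded functions in any domain.

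Step 1. {\it Reduction to radial functions.} The operator $K$ is positivity improving. So the first eigenvalue $\lambda_1$ is simple, with radial $\phi_1,\nu_1>0$. Differentiating \eqref{MCS} shows that $\partial_{x_1}u$ is an eigenfunction with $\lambda=1$. It changes sign, so $\lambda_1<1$.

On functions odd in $x_1$, the operator $K$ is positivity improving in $\{x_1>0\}$, where $\partial_{x_1}u\le0$. So $\lambda=1$ is the least eigenvalue in this class, and it is simple there. The same holds in every direction. Thus an eigenfunction with $\lambda\le1$ which is orthogonal to $\partial_{x_1}u$ and $\partial_{x_2}u$ is even in every direction, hence radial. It remains to prove that the second radial eigenvalue $\lambda_2$ exceeds $1$.

Step 2. {\it There is a radial eigenfunction for $\lambda_2$ such that $\phi_2/\phi_1$ and $\nu_2/\nu_1$ are non-increasing.} Let $\mathcal P$ be the class of bounded radial functions which are $\ge0$ for $r<r_0$ and $\le0$ for $r>r_0$, for some $r_0\in[0,\infty]$. If $\phi$ is bounded and radial, and $A\phi$ or $(1+\e A)\phi$ is in $\mathcal P$, then $\phi\in\mathcal P$. Indeed, otherwise there are $r_1<r_2<r_3$ with $\phi(r_1)<0=\phi(r_2)<\phi(r_3)$. This contradicts the maximum principle in $B_{r_2}$ if $r_2\le r_0$, and outside $B_{r_2}$ if $r_2>r_0$.

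Apply this to $\phi-c\phi_1$ for all $c\in\R$. We see that if $\phi$ is bounded and $\phi/\phi_1$ is non-increasing, then so are $(1+\e A)^{-1}(V\phi)/\nu_1$ and $K\phi/\phi_1$. Choose $c_r$ so that $\phi_1(1_{B_r}-c_r)$ is orthogonal to $\phi_1$. These functions span a dense subspace of the radial functions orthogonal to $\phi_1$. So one of them, $\phi$, has a non-zero projection $\phi_2$ on the eigenspace of $\lambda_2$. Since $\lambda_2^mK^m\phi\to\phi_2$, the claim follows.

Step 3. {\it Three identities.} Put $f=1+\e-\e n$ and $\psi=ru'+2$. Then $V=e^uf$, and $f$ is positive and strictly increasing. We have
$$(1+\e A)e^u=e^u(1+\e n-\e^2|\nabla u|^2)\le(1+\e)e^u=(1+\e A)n.$$
So $e^u\le n$, that is, $\Delta u\le0$, and $\psi$ is non-increasing. Direct computation gives $A1=e^u$, $Af=n$ and $(1+\e A)f=1+\e$. Applying $r\partial_r+2$ to the two equations gives $A\psi=rn'+2n$ and $(1+\e A)A\psi=V\psi+2\e An$. Testing \eqref{eig} with $1$, $f$ and $A\psi$, we obtain for $i=1,2$
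\begin{equation}\label{three}
\begin{gathered}
\int\nu_i=\int f^{-1}V\phi_i,\qquad\lambda_i\int fV\phi_i=(1+\e)\int\nu_i,\\
(\lambda_i-1)\int\psi V\phi_i=2\e\int n\nu_i .
\end{gathered}
\end{equation}

Step 4. Write $\Lambda(\chi)=\int\chi V\phi_2\big/\int\chi V\phi_1$. Chebyshev's integral inequality says that two non-increasing functions of $r$ have non-negative covariance for any finite positive measure. We use it first for $V\phi_1dx$ and the non-constant function $\phi_2/\phi_1$. It gives $\Lambda(f)<\Lambda(1)<\Lambda(f^{-1})$. By \eqref{three}, $\Lambda(f^{-1})=\frac{\lambda_2}{\lambda_1}\Lambda(f)$. As $\lambda_2>\lambda_1$, this forces $\Lambda(f)>0$, and so $\Lambda(1)>0$.

The same inequality gives $\int\psi V\phi_2\ge\Lambda(1)\int\psi V\phi_1$. The last integral is negative by \eqref{three}, so $\Lambda(\psi)\le\Lambda(1)$. Finally, \eqref{three} and Chebyshev's inequality for $\nu_1dx$ give
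$$\frac{\lambda_2-1}{\lambda_1-1}\,\Lambda(\psi)=\frac{\int n\nu_2}{\int n\nu_1}\ge\frac{\int\nu_2}{\int\nu_1}=\Lambda(f^{-1})>\Lambda(1).$$
If $\lambda_2\le1$, the first factor lies in $[0,1)$ and the left side is at most $\Lambda(1)$. Hence $\lambda_2>1$.
\end{proof}

\section{An alternative of Brezis-Merle type}

In Sections 3 and 4, $(u_m,n_m)$ is a sequence of solutions of \eqref{MCS}, \eqref{BC}. We assume that $\e_m$ and the vortex points are bounded, that $N_m\to N$, and that $\beta_m\to\beta$. We consider centres $a_m$ and scales $\rho_m\to\infty$ of two kinds:
\begin{itemize}
\item[(a)] $a_m=0$, in which case we put $N_*=N$;
\item[(b)] $|a_m|/\rho_m\to\infty$, in which case we put $N_*=0$.
\end{itemize}
Let $\tilde\mu_m$ be the image of $\mu_m$ under $x\mapsto(x-a_m)/\rho_m$. By \eqref{green},
\begin{equation}\label{resc}
\tilde w_m(y):=w_m(a_m+\rho_my)+2\ln\rho_m=\tilde h_m(y)+G_m(y)+c_m,
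\end{equation}
where $c_m$ is a constant and
\begin{align*}
\tilde h_m(y)&=h_m(a_m+\rho_my)-2N_m\ln\max(\rho_m,|a_m|),\\
G_m(y)&=2\int\ln\frac{1+|y'|}{|y-y'|}\,d\tilde\mu_m(y').
\end{align*}
The functions $\tilde h_m$ are locally bounded above, and they converge to $2N_*\ln|y|$ locally uniformly off the origin.

\begin{theorem}\label{thmBM}
Suppose $\tilde\mu_m\to\tilde\mu$ vaguely. Assume that $\tilde\mu(\{0\})>N_*+1$, or that $\tilde\mu(\{z\})>1$ for some $z\ne0$. Then
$$\tilde\mu=M_0\delta_0+\sum_{j=1}^kM_j\delta_{z_j}$$
with $k\ge0$, distinct $z_j\ne0$ and $M_j\ge2$ for $j\ge1$. Off these atoms, $e^{\tilde w_m}\to0$ in $L^1_{loc}$. For $j\ge1$ and small $\delta>0$,
\begin{gather}
\sum_{1\le i\le k,\,i\ne j}\frac{M_i}{z_j-z_i}=\frac{N_*-M_0}{z_j},\label{balance}\\
M_j(M_j-2)=\lim_{m\to\infty}\frac1{4\pi}\int_{B_{\delta\rho_m}(a_m+\rho_mz_j)}n_m^2\,dx.\label{localmass}
\end{gather}
If $M_0>N_*$, then $k=0$. In case (a), if $\sigma_m\to0$ locally uniformly, then $M_0=0$ or $M_0\ge2N+2$.
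\end{theorem}
\begin{proof}
Step 1. We follow the idea of \cite{BM}. The kernel in $G_m$ is at least $-\ln(1+|y|)$. So near any point $z$ we have $\liminf G_m(y)\ge-2\tilde\mu(\{z\})\ln|y-z|-C$. By the hypothesis and Fatou's lemma, $\int e^{\tilde h_m+G_m}\to\infty$. Now \eqref{L1} gives $c_m\to-\infty$.

If $\tilde\mu(\{z\})<1$, choose $r$ with $\tilde\mu(\overline B_{2r}(z))<1$. On $B_r(z)$,
$$G_m(y)\le C+2\int_{B_{2r}(z)}\ln\frac{3r}{|y-y'|}\,d\tilde\mu_m(y'),$$
and Jensen's inequality bounds $\int_{B_r(z)}e^{G_m}$. Hence $e^{\tilde w_m}\to0$ in $L^1_{loc}$ off the finite set $S=\{z\,|\,\tilde\mu(\{z\})\ge1\}$. As $\sigma_m\le e^{w_m}$, the measure $\tilde\mu$ is supported on $S$.

Step 2. For $\chi\in C_c^\infty$, the second equation of \eqref{sys} gives
\begin{equation}\label{locen}
\int\chi(\e^2|\nabla n|^2+n^2)=\int\chi nV+\frac{\e^2}2\int n^2\Delta\chi.
\end{equation}
So $\int(\e_m^2|\nabla n_m|^2+n_m^2)\to0$ over $a_m+\rho_mD$, for every compact $D$ disjoint from $S$.

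Use \eqref{PI} with $\xi(x)=\rho_m\tilde\xi((x-a_m)/\rho_m)$, where $\tilde\xi\in C_c^\infty$ is complex affine near each point of $S\cup\{0\}$. The last term of \eqref{PI} tends to zero. The kernel $(\tilde\xi(y)-\tilde\xi(y'))/(y-y')$ is bounded, vanishes at infinity and is continuous near $S\times S$. So the double integral converges.

Let $\tilde\xi$ be supported near $z_j$. The choice $\tilde\xi=1$ near $z_j$ gives \eqref{balance}. The choice $\tilde\xi=y-z_j$ gives \eqref{localmass}, whence $M_j\ge2$. Multiplying \eqref{balance} by $M_jz_j$ and summing, we find
\begin{equation}\label{virial}
\sum_{1\le i<j\le k}M_iM_j=(N_*-M_0)\sum_{j=1}^kM_j.
\end{equation}
So $k=0$ if $M_0>N_*$.

Finally, in case (a), suppose $\sigma_m\to0$ locally uniformly. Then $\int|x-p_{j,m}|^{-1}d\mu_m\to0$. Take $\tilde\xi$ supported near $0$, with $\tilde\xi=y$ near $0$. We get $M_0^2-2NM_0\ge2M_0$.
\end{proof}

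The next lemma rules out any loss of mass between two scales.

\begin{lemma}\label{lemneck}
Let either $a_m=0$, $N_*=N$, $s_m=\infty$, or $|a_m|\to\infty$, $N_*=0$, $s_m=|a_m|$. Suppose that $r_m\ge1$, $r_m/s_m\to0$ and
\begin{equation}\label{heavy}
\liminf_{m\to\infty}\mu_m(B_{r_m}(a_m))>N_*+1.
\end{equation}
Then
$$\lim_{L\to\infty}\limsup_{m\to\infty}\mu_m(\{Lr_m<|x-a_m|<s_m/L\})=0.$$
Condition \eqref{heavy} holds along a subsequence, with constant $r_m$, if $v_m(0)\ge-C$ in the first case, or if $w_m(a_m)\ge-C$ in the second.
\end{lemma}
\begin{proof}
Let $\bar w_m(\rho)$ be the mean of $w_m$ on $\partial B_\rho(a_m)$. Then $\frac12\rho\bar w_m'(\rho)$ is the vortex number in $B_\rho(a_m)$ minus $\mu_m(B_\rho(a_m))$, and so it is bounded. By Jensen's inequality and \eqref{L1},
\begin{equation}\label{mean}
\int_0^\infty e^{\bar w_m(\rho)}\rho\,d\rho\le C,\qquad\text{and hence}\qquad\rho^2e^{\bar w_m(\rho)}\le C.
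\end{equation}

There is $L_0$ such that for $m\ge L_0$ and $L_0r_m\le\rho\le s_m/L_0$,
$$\mu_m(\{\rho/2<|x-a_m|<4\rho\})\le\tfrac12.$$
Otherwise a sequence of such scales would have $M_0>N_*+1$ and $k\ge1$, contrary to Theorem \ref{thmBM}. Use \eqref{resc} at a scale $\rho$ in this range. The mean of $G_m$ on the unit circle is bounded, and $\int_{1<|y|<2}e^{G_m}\le C$ by Jensen's inequality. For large $L_0$ we also have $|\tilde h_m|\le C$ on this annulus. Therefore
$$\mu_m(\{\rho<|x-a_m|<2\rho\})\le C\rho^2e^{\bar w_m(\rho)}.$$
By \eqref{heavy}, $\rho\bar w_m'\le-2-\theta$ in this range, for some $\theta>0$ and all large $m$. So by \eqref{mean} the right side is at most $C(\rho/L_0r_m)^{-\theta}$. Summing over dyadic annuli proves the first assertion.

For the second, pass to a subsequence along which $\mu_m(a_m+\cdot)$ converges vaguely. Suppose the limit has mass at most $N_*+1$. Since $|\nabla v_m|\le C$, we get $\liminf\bar w_m(\rho)\ge-2\ln\rho-C$ for all large $\rho$. By Fatou's lemma this contradicts \eqref{mean}.
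\end{proof}

\section{A priori estimates}

\begin{theorem}\label{thmapriori}
Let $\beta>N+2$. Assume either that $N_m=N\ge1$ is an integer, or that all vortex points are at $0$ and the solutions are radial. Then along a subsequence one of the following holds.
\begin{itemize}
\item[(i)] $|v_m(0)|\le C$ and $e^{w_m}+n_m\le C\jb x^{-4}$.
\item[(ii)] $\beta=\beta_k$ for some $k\in\{2,\cdots,N\}$, and there are points $q_{j,m}\to\infty$, $1\le j\le k$, such that $q_{j,m}/q_{k,m}\to e^{2\pi\sqrt{-1}j/k}$, $w_m(q_{j,m})=O(1)$ and
\begin{gather}
\lim_{L\to\infty}\lim_{m\to\infty}\mu_m(B_L(q_{j,m}))=\gamma/k,\label{equal}\\
e^{w_m}+n_m\le C\jb{d}^{-4},\quad\text{where }d=\min_j|x-q_{j,m}|.\label{decay}
\end{gather}
\end{itemize}
For radial solutions (i) always holds.
\end{theorem}
\begin{proof}
We pass to subsequences without comment. Since $n_m\le(1+\e_m)\mathcal K_{\e_m}*e^{w_m}$, the bounds for $n_m$ follow from those for $e^{w_m}$. Since $w_m\le\e_m$ and $|\nabla v_m|\le C$, we have $v_m(0)\le C$.

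Step 1. {\it If $v_m(0)\ge-C$, then (i) holds.} Let $\eta>0$. By Lemma \ref{lemneck} there is $L$ with $\mu_m(\R^2\setminus B_L)<\eta$ for large $m$. By \eqref{green} and \eqref{pot},
$$v_m(x)\le-2(\gamma_m-2\eta)\ln|x|+C\quad\text{for }|x|\ge2L.$$
As $\beta>2$, a small $\eta$ gives (i).

Step 2. {\it A bubble escapes.} From now on $v_m(0)\to-\infty$, so that $e^{w_m}\to0$ locally uniformly. By \eqref{PI2}, $\int n_m^2\to4\pi\gamma(\beta-N-2)>0$. With \eqref{L1} this gives $\max n_m\ge c>0$. Hence there are points $x_m$ with $w_m(x_m)\ge-C$, and $R=R_m:=|x_m|\to\infty$. In the radial case the gradient bound would give $\int e^{w_m}\ge cR$, contrary to \eqref{L1}. So only the case of an integer $N\ge1$ remains.

Step 3. {\it All the mass lies at distance comparable to $R$.} Take $a_m=0$ and $\rho_m=R$. By Lemma \ref{lemneck}, $\tilde\mu$ has an atom of mass greater than $1$ at $\lim x_m/R$. So Theorem \ref{thmBM} applies with $k\ge1$. It gives first $M_0\le N$, and then $M_0=0$. Put $\Gamma=\sum M_j$. By \eqref{virial},
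\begin{equation}\label{squares}
\Gamma(\Gamma-2N)=\sum_jM_j^2\ge2\Gamma.
\end{equation}
Thus $\Gamma>N+1$. Lemma \ref{lemneck}, with $r_m$ a large multiple of $R$, shows that $\Gamma=\gamma$. Since $\gamma-2N>2$, \eqref{squares} shows that some $M_j>2$.

Step 4. {\it The masses are equal.} Fix a small $\delta$. Let $q_j=q_{j,m}$ be a maximum point of $w_m$ in $D_j=\overline B_{\delta R}(Rz_j)$, and put $l_j=e^{-w_m(q_j)/2}$. Then $\sigma_m\le l_j^{-2}$ in $D_j$, and $c\le l_j\le CR$. Consider
$$G_m(q_j/R)=2\int\ln\frac{R+|y|}{|q_j-y|}\,d\mu_m(y).$$
On $D_j$ the integrand is at most $\ln(R/l_j)+\ln^+(l_j/|q_j-y|)+C$, and the middle term has bounded integral. The set $B_{\delta R}(q_j)\setminus D_j$ has mass $o(1)$. Since $\sigma_m\le1$, it contributes $o(\ln R)$. The rest contributes $O(1)$. Hence $G_m(q_j/R)\le2M_j\ln(R/l_j)+o(\ln R)$. As $\tilde w_m(q_j/R)=2\ln(R/l_j)$, \eqref{resc} gives
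\begin{equation}\label{height}
-c_m\le(2M_j-2+o(1))\ln R\quad\text{for every }j.
\end{equation}

Now let $M_j>2$. By \eqref{localmass}, \eqref{locen} and \eqref{L1}, we have $\max_{D_j}V_m\ge c$, so $l_j\le C$. Then $\int_{B_1(q_j)}e^{w_m}\ge c$, which forces $q_j/R\to z_j$. Lemma \ref{lemneck} with centre $q_j$ gives
$$\lim_{L\to\infty}\lim_{m\to\infty}\mu_m(B_L(q_j))=M_j.$$
The integrand above is bounded below, so $G_m(q_j/R)\ge(2M_j-o(1))\ln R$. Thus equality holds in \eqref{height} for this $j$, and $M_i\ge M_j$ for all $i$. It follows that all $M_i$ exceed $2$, and then that they all equal $b:=\gamma/k$. This proves \eqref{equal}.

Step 5. {\it The polygon.} By \eqref{virial}, $(k-1)b=2N$. Since $b>2$ and $kb=\beta+N$, we get $2\le k\le N$ and $\beta=\beta_k$. Let $P(z)=\prod_j(z-z_j)$. By \eqref{balance}, the polynomial $zP''-(k-1)P'$ vanishes at all $z_j$. Its degree is less than $k$, so it is zero. Hence $P=z^k+P(0)$, and the $z_j$ form a regular polygon.

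Step 6. {\it Decay.} Given $\eta>0$, choose $L$ such that for large $m$ each $B_L(q_i)$ has mass at least $b-\eta$, and the complement of these balls has mass at most $\eta$. Let $d=|x-q_j|\ge2L$. Then $|x-q_i|\ge c(R+d)$ for $i\ne j$. By \eqref{green} and \eqref{pot} with $x'=q_j$,
$$w_m(x)\le-2(b-2\eta)\ln d+2\big(N-(k-1)(b-\eta)\big)\ln(1+d/R)+C.$$
For small $\eta$ the second term is negative and $b-2\eta>2$. This proves \eqref{decay}.
\end{proof}

\section{The existence of non-topological solutions}

Fix $\e>0$. In case (i) of Theorem \ref{thmapriori}, the functions $\varphi_m=u_m-u_{0,m}$ satisfy $|\varphi_m(0)|\le C$, $|\Delta\varphi_m|\le C\jb x^{-4}$ and $\int\Delta\varphi_m=0$. So they are bounded in $\HH$. By Lemma \ref{lemI}, a subsequence converges in $\HH$ to a solution. Whenever the set of solutions is bounded, we write $\deg\nabla I$ for the Leray-Schauder degree of $\nabla I$ on a large ball of $\HH$. We write $\deg_r\nabla I$ for the corresponding degree on the radial subspace $\HH_r$.

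\medskip
\textbf{Proof of Theorem \ref{thmradial}.}
Let $\mathcal M\subset(2,\infty)\times\HH_r$ be the set of pairs $(\beta,\varphi)$ which give radial solutions with $N=0$. The projection $\mathcal M\to(2,\infty)$ is proper by Theorem \ref{thmapriori}. It is a local homeomorphism by Lemma \ref{lemnondeg} and the implicit function theorem. So $\mathcal M$ is a finite disjoint union of continuous graphs over $(2,\infty)$.

By Lemma \ref{lemshoot}, the continuous function $u(0)$ maps $\mathcal M$ bijectively onto $(-\infty,0)$. The images of the graphs are therefore disjoint open intervals which cover $(-\infty,0)$. Hence there is exactly one graph. Together with Lemmas \ref{lemsym} and \ref{lemnondeg}, this proves (ii). It also shows that $\deg_r\nabla I=-1$ for $N=0$.

The necessity of $\beta>N+2$ follows from \eqref{PI2}. For such $\beta$, replace $N$ by $sN$ with $s\in[0,1]$. By Theorem \ref{thmapriori} the radial solutions remain bounded. So $\deg_r\nabla I=-1$ at $s=1$, and (i) follows.\qed

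\medskip
\textbf{Proof of Theorem \ref{thmmain} for $\beta\notin\Sigma_N$.}
We may assume $N\ge1$. Replace $p_j$ by $sp_j$ with $s\in[0,1]$. By Theorem \ref{thmapriori} all solutions remain bounded in $\HH$, so $\deg\nabla I$ does not depend on $s$. At $s=0$ the map $\nabla I$ commutes with the rotations of $\R^2$. The degree of an $S^1$-equivariant compact perturbation of the identity on an invariant ball equals the degree of its restriction to the fixed point subspace \cite{IV,Wang}. Hence
\begin{equation}\label{degree}
\deg\nabla I=-1\quad\text{for all }p_1,\cdots,p_N\text{ and all }\beta\in(N+2,\infty)\setminus\Sigma_N.
\end{equation}
In particular a solution exists.\qed

\medskip
\textbf{Proof of Theorem \ref{thmlimit}.}
Case (i) of Theorem \ref{thmapriori} holds. Along a subsequence $v_m\to v$ locally uniformly. Put $u=h+v$. By the uniform decay, $V_m=(1+O(\e_m))e^{w_m}\to e^u$ uniformly in $\R^2$. So $n_m=\mathcal K_{\e_m}*V_m\to e^u$ uniformly. Hence $\sigma_m-e^u(1-e^u)=o(1)\jb x^{-3}$, and this difference has integral zero. By \eqref{green}, $v_m-v\to0$ uniformly and $u$ solves \eqref{CS}.\qed

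\section{The exceptional values}

Fix $\e$, the points $p_j$, and $k\in\{2,\cdots,N\}$. Let $\beta$ vary in a small compact interval $J\subset(N+2,\infty)$ centred at $\beta_k$, with $J\cap\Sigma_N=\{\beta_k\}$. Put $b=(\beta+N)/k$. We may assume $b>2$ and $(k-1)b>N$ on $J$.

Let $(U,n_U)$ be the radial solution without vortices with exponent $b$, and let $Q_b$ be the Hessian in Lemma \ref{lemnondeg}. By Section 5, $U$ depends continuously on $b$. Uniformly on $J$,
$$e^U+n_U+|\Delta U|\le C\jb x^{-4},\quad|\nabla U|\le C\jb x^{-1},\quad U=-2b\ln|x|+c(b)+o(1)\text{ at }\infty.$$

Let $\omega=e^{2\pi\sqrt{-1}/k}$. For small $\eta$ and large $T$, let $\Omega$ be the manifold of unordered configurations $q=\{q_1,\cdots,q_k\}$ with
$$q_j=\omega^je^{\tau+y_j},\qquad t:=\operatorname{Re}\tau>T,\qquad y\in\C^k,\quad\sum_jy_j=0,\quad|y|<\eta.$$
The coordinates $(\tau,y)$ are unique up to cyclic relabelling, so $\zeta=e^{-k\tau}$ is well defined on $\Omega$. Put $R=e^t$ and $d(x)=\min_j|x-q_j|$. Below, $o(1)$ tends to zero as $t\to\infty$, uniformly in $\beta\in J$ and $|y|<2\eta$. Define
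\begin{equation}\label{W}
\begin{split}
W(q)&=8\pi b\Big(b\sum_{i<j}\ln|q_i-q_j|-N\sum_j\ln|q_j|\Big)\\
&=4\pi bk\big((k-1)b-2N\big)t+8\pi b^2\operatorname{Re}\Psi(y),
\end{split}
\end{equation}
where $\Psi(y)=\sum_{i<j}\log(\omega^ie^{y_i}-\omega^je^{y_j})$. The coefficient of $t$ vanishes exactly when $\beta=\beta_k$. On $\{\sum y_j=0\}$ we have
$$\Psi'(0)=0,\qquad\Psi''(0)(y,y)=\sum_{i<j}\frac{(y_i-y_j)^2}{|\omega^i-\omega^j|^2}.$$
This form is positive for real $y$ and negative for imaginary $y$. So $0$ is a non-degenerate critical point of $\operatorname{Re}\Psi$ with Morse index $k-1$. We fix $\eta$ so small that there is no other critical point in $|y|\le2\eta$.

We now build an approximate solution. A subscript $j$ on a function denotes translation by $q_j$, so $U_j=U(\cdot-q_j)$. Put
$$\alpha_j=h(q_j)+\sum_{i\ne j}U(q_j-q_i),\qquad\bar\alpha=\frac1k\sum_j\alpha_j.$$
Then $\alpha_j-\bar\alpha=O(1)$. Let $\ell(x)=\ell_0(\ln|x|/\ln R)$, where $\ell_0$ is smooth, equals $1$ on $(-\infty,\frac14]$ and vanishes on $[\frac12,\infty)$. Set
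$$u^q=h+\sum_jU_j+\psi,\qquad\psi=-\bar\alpha-\sum_j(\alpha_j-\bar\alpha)\ell_j.$$
Then $u^q\in u_0+\HH$, $\|\nabla\psi\|_2+\|\Delta\psi\|_2=o(1)$, and $u^q(q_j+\cdot)-U=o(1)$ in $C^2_{loc}$. Where $d=|x-q_j|$, we have $h+\sum_{i\ne j}U_i\le\alpha_j+C$, because $(k-1)b>N$. Hence
\begin{equation}\label{app}
e^{u^q}\le C\jb d^{-4},\qquad e^{u^q}-\sum_je^{U_j}=o(1)\jb d^{-3}.
\end{equation}

Let $\|\cdot\|_q$ be the norm of $\HH$ with $B_1$ replaced by $\bigcup_jB_1(q_j)$. By \eqref{embed}, $|\phi|\le C\|\phi\|_q\sqrt{\ln(2+d)}$. So $e^u\le C\jb d^{-3}$ on the ball $\|u-u^q\|_q\le1$. On this ball each derivative of $I$ of order at least two is bounded in the norm $\|\cdot\|_q$, uniformly in $q$ and $\beta$.

Finally, let $Z(x)=x\chi_0(|x|)\in C_c^\infty(B_1;\R^2)$ with $\chi_0\ge0$ and $\chi_0\not\equiv0$. Then $\int Z\otimes\nabla U$ is a negative multiple of the identity. Put
\begin{align*}
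\HH_q&=\Big\{\phi\in\HH\,\Big|\int Z_j\phi=0\text{ for all }j\Big\},\\
\mathcal F_q&=\Big\{u\in u_0+\HH\,\Big|\int Z_ju=0\text{ for all }j\Big\}.
\end{align*}
The distance from $u^q$ to $\mathcal F_q$ is $o(1)$.

\begin{lemma}\label{lemapp}
In the norm $\|\cdot\|_q$ we have $I'(u^q)=o(1)$, and
$$I(u^q)=W(q)+C(\beta)+o(1).$$
For large $T$, the form $I''(u^q)$ on $\HH_q$ has Morse index $k$ and a uniformly bounded inverse.
\end{lemma}
\begin{proof}
Step 1. Put $B=-\Delta U$, so that $\int B=4\pi b$. With $n=n[u^q]$,
$$I'(u^q)\phi=\int\Big(\Big(\sum_jB_j-e^{u^q}+ne^{u^q}\Big)\phi+\nabla\psi\cdot\nabla\phi-\e n\Delta\phi\Big).$$
By \eqref{app}, $n=\sum_j(n_U)_j-\e\Delta\psi+o(1)\jb d^{-3}$. Subtracting the equations of the $U_j$, tested with $\phi$, leaves $o(1)\|\phi\|_q$.

Step 2. For the same reason, $\int(\frac12n^2-e^{u^q})=k\int(\frac12n_U^2-e^U)+o(1)$. By Green's formula, the remaining part of $I(u^q)$ is a constant depending on $\beta$ plus
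\begin{align*}
&\frac12\sum_{i\ne j}\int B_jU_i+\sum_j\int B_j\psi+\frac12\int|\nabla\psi|^2\\
&\qquad=2\pi b\sum_{i\ne j}U(q_j-q_i)-4\pi b\sum_j\alpha_j+o(1).
\end{align*}
The expansions of $U$ and $h$ at infinity turn this into $W(q)+C(\beta)+o(1)$.

Step 3. After shrinking $J$, there is a radial $\phi^*\in C_c^\infty$ with $Q_b(\phi^*,\phi^*)<0$ for all $\beta\in J$. Its translates $\phi_j^*$ span a $k$-dimensional subspace of $\HH_q$ on which $I''(u^q)\le-c\|\cdot\|_q^2$. By the min-max principle, it suffices to prove that $I''(u^q)\ge c\|\cdot\|_q^2$ on the subspace of $\HH_q$ defined by the $k$ conditions $Q_b(\phi(q_j+\cdot),\phi^*)=0$.

Suppose not. Then along a sequence with $t\to\infty$ and $b$ convergent, there are $\phi_m$ in these subspaces with $\|\phi_m\|_q=1$ and $\limsup I''(u^q)(\phi_m,\phi_m)\le0$. Let $\phi^{(j)}\in\HH$ be the weak limits of $\phi_m(q_j+\cdot)$. By \eqref{app}, the terms of \eqref{hess} which contain $e^u$ converge to the sum of the corresponding terms for the $\phi^{(j)}$. Lower semicontinuity gives $\sum_jQ_b(\phi^{(j)},\phi^{(j)})\le0$.

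By Lemma \ref{lemnondeg}, $Q_b$ is positive definite on $\{\int Z\phi=0,\ Q_b(\phi,\phi^*)=0\}$. So all $\phi^{(j)}$ vanish. But then $I''(u^q)(\phi_m,\phi_m)\to1$, a contradiction.
\end{proof}

\begin{lemma}\label{lemred}
For every small $\delta>0$ there is $T$ such that the following holds for $\beta\in J$ and $q\in\Omega$. The restriction $I|_{\mathcal F_q}$ has exactly one critical point $u(q)$ with $\|u(q)-u^q\|_q<\delta$. It is non-degenerate with Morse index $k$. The function $E_\beta(q)=I(u(q))$ is smooth in $q$, its derivatives are continuous in $\beta$, and
\begin{equation}\label{C2}
E_\beta-W-C(\beta)=o(1)\quad\text{in }C^2\text{ with respect to }(\tau,y).
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{lemapp} and the contraction principle give $u(q)$, with $\|u(q)-u^q\|_q=o(1)$. The implicit function theorem gives the regularity. Also \eqref{C2} holds in $C^0$. By interpolation, it remains to prove that
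\begin{equation}\label{C3}
|\nabla_q^lE_\beta|\le CR^{-l},\qquad l=1,2,3.
\end{equation}

Fix $q$. Let $\chi$ be a cut-off function with small support which equals $1$ near $0$. For small $a\in\C^k$ put
$$\Phi_a(x)=x+R\sum_ja_j\,\chi\Big(\frac{x-q_j}R\Big).$$
This diffeomorphism is a translation near each $q_j$. It is the identity near the vortex points and near infinity. So $u\mapsto u\circ\Phi_a^{-1}$ maps $\mathcal F_q$ affinely onto $\mathcal F_{q+Ra}$.

Let $\tilde I(a,u)=I(u\circ\Phi_a^{-1})$. Away from the vortex points, $I$ has the Lagrangian $\frac12|\nabla u|^2-e^u+\frac12(e^u-\e\Delta u)^2$. Thus $\tilde I(a,u)-I(u)$ is the change in the integral of this Lagrangian when the flat metric is replaced by its pull-back under $\Phi_a$. The two metrics differ only on $k$ annuli where $d$ is comparable to $R$. There the coefficients of the new metric, their first derivatives in $x$, and the derivatives of these in $a$, are uniformly bounded. For $\|u-u^q\|_q\le1$, the $L^2$ norms of $\nabla u$ and $\nabla^2u$ on these annuli are bounded, and $e^u\le CR^{-3}$ there.

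Hence each derivative of $\tilde I$ in $(a,u)$ of positive order is bounded, uniformly in $q$ and $\beta$. For $a$ near $0$, $E_\beta(q+Ra)$ is the critical value of $\tilde I(a,\cdot)$ near $u(q)$ on the fixed space $\mathcal F_q$. The Hessian there has a uniformly bounded inverse. Implicit differentiation at $a=0$ gives \eqref{C3}.
\end{proof}

Let $\mathcal U$ be the set of all $u$ such that $u\in\mathcal F_q$ and $\|u-u^q\|_q<\delta$ for some $q\in\Omega$.

\begin{lemma}\label{lemchart}
Let $\delta$ be small and $T$ large. Then $\mathcal U$ is open, the configuration $q=\pi(u)$ is determined by $u$, and $\pi:\mathcal U\to\Omega$ is a smooth submersion. If solutions $u_m$ with $\beta_m\to\beta_k$ are in case (ii) of Theorem \ref{thmapriori}, then along a subsequence $u_m\in\mathcal U$ and $t(\pi(u_m))\to\infty$.
\end{lemma}
\begin{proof}
Suppose that both $q$ and $q'$ are associated with $u$. Since $e^{u(q_j')}\ge c$ and $e^u\le C\jb d^{-3}$, each $q_j'$ is within a bounded distance of some $q_i$. Then $U(q_j'-q_i)=U(0)+O(\delta)+o(1)$, so this distance is small. Near $q_i$, the map $a\mapsto\int Z(x-a)u\,dx$ is $C^1$-close to the same map for $U_i$, whose derivative at $q_i$ is invertible. So it has only one zero there, and $q=q'$. The implicit function theorem gives the other properties of $\mathcal U$ and $\pi$.

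Now consider case (ii). By elliptic estimates, a subsequence of $(u_m,n_m)(q_{j,m}+\cdot)$ converges in $C^2_{loc}$ to a solution of \eqref{MCS} without vortices. By \eqref{equal} and \eqref{decay}, the limit has mass $(\beta_k+N)/k$ and satisfies $e^u+n\le C\jb x^{-4}$. Its function $w$ is bounded above, so it differs from the logarithmic potential of $\sigma$ by a constant. Thus the limit satisfies \eqref{BC}. By Theorem \ref{thmradial} it is a translate of $U$.

After moving the $q_{j,m}$ by bounded vectors, we have $u_m(q_{j,m}+\cdot)\to U$ and $u_m\in\mathcal F_q$, where $q=\{q_{j,m}\}$. Here $t\to\infty$ and $y\to0$. The function $\phi=u_m-u^q$ tends to zero on each $B_1(q_j)$. By \eqref{decay},
$$\Delta\phi=o(1)\jb d^{-3}-\Delta\psi.$$
So $\|\Delta\phi\|_2=o(1)$, and testing with $\phi$ gives $\|\nabla\phi\|_2^2\le o(1)\|\phi\|_q$. Hence $\|\phi\|_q\to0$.
\end{proof}

\textbf{Proof of Theorem \ref{thmmain} for $\beta=\beta_k$.}
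Assume that there is no solution for $\beta=\beta_k$.

Step 1. {\it Reduction to two dimensions.} Increase $T$ if necessary. By \eqref{W} and \eqref{C2}, the function $E_\beta(\tau,\cdot)$ has exactly one critical point $y(\tau)$ in $|y|<\eta$. It is non-degenerate with Morse index $k-1$, and $y(\tau)=o(1)$. Thus
$$F_\beta(\zeta)=E_\beta(\tau,y(\tau))$$
is a smooth function on the punctured disc $0<|\zeta|<e^{-kT}$. Its critical points correspond bijectively to the critical points of $I$ in $\mathcal U$. Moreover, by \eqref{W} and \eqref{C2}:
\begin{itemize}
\item[(A)] $F_{\beta_k}$ has a finite limit as $\zeta\to0$;
\item[(B)] for each $\beta\in J\setminus\{\beta_k\}$, the radial derivative of $F_\beta$ does not vanish near $\zeta=0$.
\end{itemize}

By our assumption, $F_{\beta_k}$ has no critical point. Fix $r_1<e^{-kT}$, and let $\iota$ be the rotation number of $\nabla F_{\beta_k}$ on $|\zeta|=r_1$. Case (i) of Theorem \ref{thmapriori} cannot occur for $\beta_m\to\beta_k$, since it would produce a solution at $\beta_k$. So by Lemma \ref{lemchart} we can fix $\beta\ne\beta_k$, close to $\beta_k$, such that all solutions lie in $\mathcal U$ and have $|\zeta|<r_1$. We may also assume that $\nabla F_\beta$ has rotation number $\iota$ on $|\zeta|=r_1$. By (B), there is $r_2<r_1$ such that $F_\beta$ has no critical point in $|\zeta|\le r_2$, and $\nabla F_\beta$ has rotation number $1$ on $|\zeta|=r_2$.

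Step 2. {\it We have $\iota=2$.} Choose a $C^1$-small smooth function $f$, supported in $r_2<|\zeta|<r_1$, such that $F_\beta+f$ is a Morse function. Replace $I$ by $I+f\circ\zeta\circ\pi$ on a small neighbourhood in $\mathcal U$ of the compact set of solutions. The gradient of the added term is a combination, with small coefficients, of the Riesz representatives of the $Z_j$, where $q$ ranges over a compact set. So it is a small compact map, and the degree is unchanged.

The added term is constant on the fibres of $\pi$ and independent of $y$. Hence the new critical points correspond to the critical points $\zeta$ of $F_\beta+f$. They are non-degenerate, with Morse index $k+(k-1)+\operatorname{ind}(\zeta)$. By \eqref{degree} and excision,
$$-1=(-1)^{2k-1}\sum_\zeta(-1)^{\operatorname{ind}(\zeta)}=-(\iota-1).$$

Step 3. {\it We have $\iota\le1$.} Multiply $\nabla F_{\beta_k}$ by a positive function which decays rapidly at $0$. We obtain a $C^1$ vector field on the disc whose only zero is $0$, with index $\iota$. By Bendixson's formula \cite[Chapter VII, \S9]{Hartman}, the index of an isolated zero of a planar field is $1+\frac12(n_e-n_h)$, where $n_e$ and $n_h$ are the numbers of elliptic and hyperbolic sectors. If $\iota\ge2$, there is an elliptic sector. So there is a non-constant orbit which tends to $0$ in both time directions. But $F_{\beta_k}$ is strictly increasing along this orbit, which contradicts (A).

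Steps 2 and 3 are incompatible. Therefore a solution exists for $\beta=\beta_k$, and the proof of Theorem \ref{thmmain} is complete.\qed

\end{document}
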